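# Admissible estimation of a normal mean matrix: dominating Efron–Morris, and sharp thresholds under matrix quadratic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of an $n\times p$ normal mean matrix. We construct an explicit admissible estimator that dominates the Efron–Morris estimators of 1972 and 1976. We also prove that the Bayes estimator for the singular value shrinkage prior dominates the 1972 estimator under matrix quadratic loss. We then determine exactly when minimaxity under that loss is compatible with admissibility. For $n\ge3$ and $p\ge2$, a matrix minimax estimator can be admissible under Frobenius loss if and only if $n\ge p+1+\sqrt{2p(p-1)}$. It can be proper Bayes if and only if $n>p+1+\sqrt{2p(p+1)}$.

## 1. Background and results

We observe $X\in\mathbb R^{n\times p}$ with independent entries $X_{ai}\sim N(M_{ai},1)$. Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and put
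$$d=n-p-1,\qquad K=p(p+1),\qquad\text{so that } np=K+pd .$$
The matrix risk and the Frobenius risk of an estimator $\delta$ are
$$\mathbf R(M,\delta)=\mathbb E_M(\delta-M)^\top(\delta-M),\qquad R(M,\delta)=\operatorname{tr}\mathbf R(M,\delta).$$
Following Matsuda and Strawderman [13], $\delta$ is *matrix minimax* if $\mathbf R(M,\delta)\preceq nI$ for all $M$. This says that $\delta$ is minimax for every linear combination of the columns.

*Admissible* always has its classical meaning: admissible for $R$ among all estimators. This implies admissibility for $\mathbf R$. A *proper Bayes* estimator is the posterior mean under a probability prior.

### What was known

For $p=1$ and $n\ge3$ the theory is classical. The Bayes estimator for Stein's prior is admissible (Brown [3]) and dominates the James–Stein estimator (Kubokawa [8]). Proper Bayes minimax estimators exist exactly when $n\ge5$ (Strawderman [15, 16]; see also [3]).

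For $d\ge1$, Efron and Morris [4, 5] introduced
$$\delta_{\rm EM}=X-dX(X^\top X)^{-1}\qquad\text{and}\qquad \delta^*_\gamma=\delta_{\rm EM}-\gamma X/|X|^2 ,$$
the latter with $\gamma=K-2$. Stein's identity gives
$$\mathbf R(M,\delta_{\rm EM})=nI-d^2\,\mathbb E_M(X^\top X)^{-1},\qquad R(M,\delta_\gamma^*)=R(M,\delta_{\rm EM})+\gamma(\gamma-2K+4)\,\mathbb E_M|X|^{-2}.\tag{1}$$

For $p\ge2$, the best previous results I know of are these.

- Berger, Strawderman and Tang [1] found hierarchical priors that give admissible estimators. Tsukuma [17] found admissible estimators that are minimax for $R$.
- Matsuda and Komaki [11] introduced $\pi_{\rm SVS}(M)=\det(M^\top M)^{-d/2}$. Its Bayes estimator $\delta_{\rm SVS}$ is matrix minimax, as is that of every matrix superharmonic prior with finite marginal [13].
- Matsuda, Komaki and Strawderman [12] showed that $\delta_{\rm SVS}$ is inadmissible. They improved on it asymptotically with the priors $\pi_{\rm SVS}(M)|M|^{-\gamma}$ and left the admissibility of the improvement open.
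- Matsuda [10] showed that a singular value shrinkage rule based on a proposal of Stein [14] is matrix minimax when $n\ge3p-1$.

To my knowledge, no explicit Bayes estimator was known to dominate $\delta_{\rm EM}$ when $p\ge2$. It was also not known in which dimensions a matrix minimax estimator can be admissible or proper Bayes.

### New results

For $s>0$ and $Z\in\mathbb R^{d\times p}$, let $B=sI+Z^\top Z$. For $\gamma>0$ define
$$m_\gamma(X)=\int_{B\prec I}e^{-\operatorname{tr}(XBX^\top)/2}\,s^{\gamma/2-1}\,ds\,dZ,\qquad \delta_\gamma=X+\nabla\log m_\gamma(X).\tag{2}$$
Thus $\delta_\gamma=X(I-\bar B)$, where $\bar B$ is the mean of $B$ under the normalized integrand.

**Theorem 1.** *Let $n\ge p+2$.*

*(a) For every $M$, $\mathbf R(M,\delta_{\rm SVS})\preceq\mathbf R(M,\delta_{\rm EM})$. Equality holds only at $M=0$.*

*(b) Let $p\ge2$ and $\gamma\ge K-2$. Then $\delta_\gamma$ is an admissible generalized Bayes estimator, and it is proper Bayes if $\gamma>K$. Moreover $R(M,\delta_\gamma)<R(M,\delta^*_\gamma)$ for every $M$.*

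By (1), the admissible estimator $\delta_{K-2}$ dominates both Efron–Morris estimators. For $K<\gamma\le2K-4$, the estimator $\delta_\gamma$ is proper Bayes and dominates $\delta_{\rm EM}$. This range is nonempty for every $p\ge2$.

Say that $\delta$ has *gain* $\beta\ge0$ if, for some $c>0$,
$$\mathbf R(M,\delta)\preceq nI-\beta\,(M^\top M+cI)^{-1}\quad\text{for all }M.$$
Gain $0$ is matrix minimaxity. By (1) and Jensen's inequality, $\delta_{\rm EM}$ has gain $d^2$. This bound underlies Matsuda's oracle inequality [9].

**Theorem 2.** *Let $n\ge3$, $p\ge2$ and $\beta\ge0$.*

*(a) An admissible estimator with gain $\beta$ exists if and only if $\beta\le d^2-2p(p-1)$.*

*(b) A proper Bayes estimator with gain $\beta$ exists if and only if $\beta<d^2-2p(p+1)$.*

The nonexistence statements assume no invariance, and they concern the risk itself rather than its unbiased estimate. Since $d\ge2-p$, either condition forces $d\ge2$.

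**Corollary 3.** *Let $n\ge3$ and $p\ge2$.*

1. *An admissible matrix minimax estimator exists if and only if $n\ge p+1+\sqrt{2p(p-1)}$.*
2. *A proper Bayes matrix minimax estimator exists if and only if $n>p+1+\sqrt{2p(p+1)}$.*
3. *For $d\ge1$, no admissible estimator dominates $\delta_{\rm EM}$ in matrix risk. So the two parts of Theorem 1 cannot be combined in one estimator.*
4. *Every matrix superharmonic prior with finite marginal gives an inadmissible estimator.*

The smallest permitted $n\ge3$ is shown below. The column $p=1$ is classical.

| $p$ | 1 | 2 | 3 | 4 | 5 | 8 | 10 |
|---|---|---|---|---|---|---|---|
| admissible and matrix minimax | 3 | 5 | 8 | 10 | 13 | 20 | 25 |
| proper Bayes and matrix minimax | 5 | 7 | 9 | 12 | 14 | 22 | 26 |

Section 3 proves Theorem 1. Sections 4 and 5 prove the two directions of Theorem 2. Auxiliary notation is local to each section. We write $\asymp$ and $\gtrsim$ for relations that hold up to positive constant factors.

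## 2. Preliminaries

Let $\phi$ be the standard Gaussian density on $\mathbb R^{n\times p}$. The matrix Laplacian of [13] is $(\widetilde\Delta f)_{ij}=\sum_a\partial_{ai}\partial_{aj}f$. For $v\in\mathbb R^p$, the number $v^\top\widetilde\Delta f(X)v$ is the ordinary Laplacian of $z\mapsto f(X+zv^\top)$ at $z=0\in\mathbb R^n$.

Take a prior $\pi$ with finite marginal $m=\phi*\pi$, and let $\Theta$ be a draw from the posterior. The Bayes estimator is $\delta=X+g$, where
$$g=\nabla\log m=\mathbb E[\Theta-X\mid X].$$
Also
$$\widetilde\Delta\log m+g^\top g=\frac{\widetilde\Delta m}{m}=\mathbb E[(\Theta-X)^\top(\Theta-X)\mid X]-nI .$$

Suppose $g$ is bounded. Since $\mathbb E[e^{\langle H,\Theta-X\rangle}\mid X]=e^{|H|^2/2}m(X+H)/m(X)$, the posterior moments of $\Theta-X$ are then bounded, and so are the derivatives of $g$. Stein's identity $\mathbb E_M(X-M)^\top g=\mathbb E_M\widetilde\Delta\log m$ gives
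$$\mathbf R(M,\delta)=nI+\mathbb E_M\big[2\widetilde\Delta\log m+g^\top g\big]=nI+\mathbb E_M\big[2\widetilde\Delta m/m-g^\top g\big].\tag{3}$$
Replacing just one copy of $\widetilde\Delta\log m$ by $(X-M)^\top g$ gives a second formula:
$$\mathbf R(M,\delta)=\mathbb E_M\,\mathbb E[\Theta^\top(\Theta-X)\mid X]-M^\top\mathbb E_M\,g .\tag{4}$$

We use two theorems of Brown [3, Theorems 3.1.1 and 5.1.1]. In the second, recurrence is expressed in its variational form. Define
$$\operatorname{cap}(m)=\inf\Big\{\int|\nabla j|^2m\,dX:\ j\in C_c^\infty,\ j=1\text{ on }\{|X|\le1\}\Big\}.$$

**(B1)** Every admissible estimator agrees almost everywhere with a generalized Bayes estimator whose marginal is finite everywhere.

**(B2)** A generalized Bayes estimator with bounded $\nabla\log m$ is admissible if and only if $\operatorname{cap}(m)=0$.

A sufficient condition for $\operatorname{cap}(m)=0$ is
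$$\int_{1\le|X|\le e^L}m(X)|X|^{-2}\,dX=O(L^2)\qquad(L\to\infty).\tag{5}$$
To see this, take $j=1-\log\log|X|/\log L$ on $e\le|X|\le e^L$, extend it by constants, and mollify. Each dyadic range of $\log|X|$ contributes $O((\log L)^{-2})$ to the energy, and there are $O(\log L)$ such ranges.

Finally, under Lebesgue measure the ordered singular values of an $n\times p$ matrix have density proportional to
$$\prod_i\sigma_i^{|n-p|}\prod_{i<j}(\sigma_i^2-\sigma_j^2),\qquad 1\le i,j\le\min(n,p).\tag{6}$$

## 3. Proof of Theorem 1

Formula (4) will make each risk difference linear in the difference of the two estimators. The next lemma gives its sign.

**Lemma 4.** *Let $n\ge p$. Let $\Psi$ map positive definite $p\times p$ matrices to positive semidefinite ones, with $\Psi(QSQ^\top)=Q\Psi(S)Q^\top$ for $Q\in O(p)$. If $\mathbb E_M|X\Psi(X^\top X)|<\infty$, then*
$$M^\top\mathbb E_M[X\Psi(X^\top X)]$$
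*is symmetric and positive semidefinite. It is nonzero if $M\ne0$ and $\Psi$ is not almost everywhere zero.*

*Proof.* By equivariance, assume that the top $p$ rows of $M$ form $D=\operatorname{diag}(\mu_i)$ with $\mu_i\ge0$, and that the other rows vanish. Let $Y$ be the top $p\times p$ block of $X$.

The lower block is centered Gaussian, so $\bar\Psi(Y^\top Y)=\mathbb E[\Psi(X^\top X)\mid Y]$ is again equivariant and positive semidefinite. It is finite almost surely because $Y$ is invertible. For diagonal $\Sigma$, the matrix $\bar\Psi(\Sigma^2)$ commutes with all diagonal sign matrices. It therefore equals $\operatorname{diag}(\psi_k)$ with $\psi_k\ge0$.

Under $M=0$ we can write $Y=U\Sigma V^\top$, where $U,V,\Sigma=\operatorname{diag}(\sigma_k)$ are independent and $U,V$ are Haar distributed on $O(p)$. After a change of measure, the $(i,j)$ entry of the matrix in the lemma is
$$\mu_ie^{-|D|^2/2}\;\mathbb E\Big[\sum_k\sigma_k\psi_kU_{ik}V_{jk}\,\exp\Big(\sum_{l,r}\mu_l\sigma_rU_{lr}V_{lr}\Big)\Big].$$
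For $i\ne j$, changing the sign of row $i$ in both $U$ and $V$ shows that this vanishes.

For $i=j$, condition on $\Sigma$ and expand the exponential. Every term is a nonnegative multiple of
$$\mathbb E[P(U)P(V)]=(\mathbb E P(U))^2\ge0$$
for some monomial $P$. If $\mu_i>0$ and $\psi_k>0$, the term with $P(U)=U_{ik}^2$ is strictly positive. ∎

Expansion into squares is familiar from correlation inequalities of Griffiths–Ginibre type [6]. The trace of this inequality is closely related to Tsukuma's positive-part theorem [17].

### 3.1 The marginals

We use the Gaussian mixture representation (compare [11])
$$\pi_{\rm SVS}(M)\propto\int_{\mathbb R^{d\times p}}e^{-|MW^\top|^2/2}\,dW .$$
Convolve with $\phi$ and substitute $Z=W(I+W^\top W)^{-1/2}$. The convolution of the integrand is $\det(I-Z^\top Z)^{n/2}e^{-|XZ^\top|^2/2}$. By (6), $dW=\det(I-Z^\top Z)^{-(d+p+1)/2}dZ$. Since $d+p+1=n$, the marginal of $\pi_{\rm SVS}$ is proportional to
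$$m_0(X)=\int_{Z^\top Z\prec I}e^{-|XZ^\top|^2/2}\,dZ .$$

For $p\ge2$ and $\gamma\ge K-2$, put $b=\gamma+2-K+pd>0$ and
$$\pi_\gamma(M)=\pi_{\rm SVS}(M)\int_0^\infty t^{\gamma/2-1}(1+t)^{-b/2}e^{-t|M|^2/2}\,dt.\tag{7}$$
Let $s=t/(1+t)$. Completing the square shows that, up to a constant independent of $t$, the marginal of $\pi_{\rm SVS}(M)e^{-t|M|^2/2}$ is
$$(1+t)^{-K/2}e^{-s|X|^2/2}m_0(\sqrt{1-s}\,X)=(1+t)^{(pd-K)/2}\int_{Z^\top Z\prec(1-s)I}e^{-\operatorname{tr}(XBX^\top)/2}dZ .$$
Since $t^{\gamma/2-1}(1+t)^{-\gamma/2-1}dt=s^{\gamma/2-1}ds$, the marginal of $\pi_\gamma$ is proportional to $m_\gamma$. Hence $\delta_\gamma$ is generalized Bayes.

We treat $\gamma=0$ at the same time by setting $s=0$, $\delta_0=\delta_{\rm SVS}$ and $\delta_0^*=\delta_{\rm EM}$. Write $g_\gamma=\delta_\gamma-X$ and $g_\gamma^*=\delta_\gamma^*-X$.

Substituting $Z=G(X^\top X)^{-1/2}$ and $s=w/|X|^2$ gives, for $X$ of full rank,
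$$m_\gamma(X)=C\det(X^\top X)^{-d/2}|X|^{-\gamma}h_\gamma(X),\qquad h_\gamma(X)=\Pr\Big\{G^\top G\prec\Big(1-\frac w{|X|^2}\Big)X^\top X\Big\}.\tag{8}$$
Here $G$ is a standard Gaussian $d\times p$ matrix and $w\sim\chi^2_\gamma$ is independent of it, with $w=0$ if $\gamma=0$.

The function $h_\gamma$ is a smooth, positive, nonconstant, orthogonally invariant function of $X^\top X$. It is nondecreasing in the Löwner order. Therefore
$$g_\gamma-g_\gamma^*=\nabla\log h_\gamma=X\Psi(X^\top X),$$
where $\Psi$ is equivariant, positive semidefinite and not almost everywhere zero.

In particular $\langle X,g_\gamma\rangle\ge\langle X,g_\gamma^*\rangle=-pd-\gamma$. Since $0\preceq\bar B\preceq I$,
$$|g_\gamma|^2=|X\bar B|^2\le\operatorname{tr}(X\bar BX^\top)=-\langle X,g_\gamma\rangle\le pd+\gamma.\tag{9}$$
So (4) applies to $\delta_\gamma$. As $g^*_\gamma$ is square integrable, Lemma 4 gives
$$M^\top\mathbb E_M(g_\gamma-g_\gamma^*)\succeq0,\quad\text{with equality only if }M=0.\tag{10}$$

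### 3.2 Part (a)

For an invertible $p\times p$ matrix $A$, a change of variables gives
$$\int\phi(X-\Theta A)\pi_{\rm SVS}(\Theta)\,d\Theta=|\det A|^{-(p+1)}\int\phi(X-\Theta)\pi_{\rm SVS}(\Theta)\,d\Theta .$$
Differentiating at $A=I$ yields $\mathbb E[\Theta^\top(\Theta-X)\mid X]=(p+1)I$. By (4),
$$\mathbf R(M,\delta_{\rm SVS})=(p+1)I-M^\top\mathbb E_Mg_0 .$$

For the Efron–Morris estimator, the calculation in [13, §2.3] gives
$$\mathbb E_M(X-M)^\top g_0^*=-d^2\mathbb E_M(X^\top X)^{-1}=-\mathbb E_M\,g_0^{*\top}g_0^* .$$
Hence
$$\mathbf R(M,\delta_{\rm EM})=nI+\mathbb E_M(X-M)^\top g_0^*=(p+1)I-M^\top\mathbb E_Mg_0^* .$$
Subtracting and using (10) proves (a).

### 3.3 Part (b)

In the double integral for $\phi*\pi_\gamma$, replace $\phi(X-\Theta)$ by $\phi(X-a\Theta)$. Substitute $\Theta'=a\Theta$ and $t'=t/a^2$. The result is $a^{\gamma-K}$ times the original integral, with $(1+t)^{-b/2}$ replaced by $(1+a^2t)^{-b/2}$. Differentiating at $a=1$ gives
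$$\mathbb E[\langle\Theta,\Theta-X\rangle\mid X]=K-\gamma+b\bar s,\qquad \bar s=\mathbb E[s\mid X].$$
By (4),
$$R(M,\delta_\gamma)=K-\gamma+b\,\mathbb E_M\bar s-\langle M,\mathbb E_Mg_\gamma\rangle .$$

On the other side, direct calculation gives $\operatorname{div}g_\gamma^*+|g_\gamma^*|^2=b\gamma/|X|^2$. Applying Stein's identity to one of the two cross terms in the risk gives
$$R(M,\delta^*_\gamma)=K-\gamma+b\,\mathbb E_M\frac{\gamma}{|X|^2}-\langle M,\mathbb E_Mg^*_\gamma\rangle .$$

Now $|X|^2\bar s$ is the mean of $w$ conditioned on the event in (8). Given $w$, the probability of that event is nonincreasing and nonconstant in $w$. Thus $|X|^2\bar s<\mathbb Ew=\gamma$. Together with (10), this proves $R(M,\delta_\gamma)<R(M,\delta^*_\gamma)$.

The function $\det(X^\top X)^{-d/2}$ is locally integrable by (6), and it is homogeneous of degree $-pd$. By (8), the integral of $m_\gamma$ over the sphere of radius $r$ is therefore $O(r^{K-\gamma-1})$. For $\gamma\ge K-2$ this gives (5), so (9) and (B2) give admissibility. For $\gamma>K$ it gives $\int m_\gamma<\infty$, so $\pi_\gamma$ is proper. ∎

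**Remark.** Both $\delta_{\rm SVS}$ and $\delta_{\rm EM}$ satisfy
$$\mathbf R(M,\delta)\preceq nI-d^2(M^\top M+dI)^{-1}\preceq \big[nI-n^2(M^\top M+nI)^{-1}\big]+(p+1)I .$$
The bracket is the risk of the best linear oracle. The constant $p+1$ was conjectured for $\delta_{\rm EM}$ in [9], where $2(p+1)$ was proved.

For the proof, take $M$ diagonal as in Lemma 4. By sign symmetry, $\mathbb E_M(X^\top X)^{-1}$ is diagonal. Given the columns other than the $i$th, $1/((X^\top X)^{-1})_{ii}$ is $\chi^2_{d+2}$ with noncentrality at most $\mu_i^2$. The Poisson mixture representation and Jensen's inequality give $\mathbb E_M((X^\top X)^{-1})_{ii}\ge1/(d+\mu_i^2)$. Now use (1), Theorem 1(a), and $d\mu^2/(d+\mu^2)\le n\mu^2/(n+\mu^2)$.

## 4. Theorem 2: nonexistence

### 4.1 A converse to the superharmonicity criterion

Matsuda and Strawderman showed that $\widetilde\Delta\sqrt m\preceq0$ implies matrix minimaxity. The converse holds up to a bounded factor. The argument is in the spirit of the information inequality method of Hodges and Lehmann [7].

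**Lemma 5.** *Suppose a generalized Bayes estimator $X+\nabla\log m$ has gain $\beta$ with constant $c$. Then $\nabla\log m$ is bounded, and there is a smooth $u>0$ with $u^2\asymp m$ and*
$$\widetilde\Delta u(X)\preceq-\frac\beta4\,u(X)\,(X^\top X+cI)^{-1}.\tag{11}$$

*Proof.* Let $g=\nabla\log m$. Since $R\le np$, we have $\mathbb E_M|g|^2\le4np$ for all $M$. The Hessian of $\log m$ is the posterior covariance minus the identity, so
$$\langle g(M),H\rangle\le\langle g(M+H),H\rangle+|H|^2 .$$
Take positive parts and average over a standard Gaussian $H$. By Cauchy–Schwarz, $|g(M)|/\sqrt{2\pi}\le3np$.

Set $u=\exp(\frac12\phi*\log m)$. Since $\log m$ is Lipschitz, $u^2\asymp m$. Differentiating the convolution gives
$$\mathbb E_Mg=2\nabla\log u(M),\qquad \mathbb E_M(X-M)^\top g=2\widetilde\Delta\log u(M).$$
Using $\mathbb E g^\top g\succeq(\mathbb Eg)^\top\mathbb Eg$, we obtain $\mathbf R(M,\delta)-nI\succeq4\widetilde\Delta u(M)/u(M)$. This proves (11). ∎

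### 4.2 How fast a matrix superharmonic function can decay

Define $x=x(X)$ and $t=t(X)$ by
$$e^x=\sigma_1(X),\qquad e^{2t}=|X|^2-\sigma_1(X)^2 .$$
Thus $e^t$ is the distance from $X$ to the matrices of rank at most one. Put $q=e^{2t-2x}$ and
$$\Gamma(x,t)=t^{-1/2}\exp\Big(\frac{\beta t}4-\frac{(x+(n-2)t)^2}{4t}\Big).$$

**Lemma 6.** *Let $u>0$ be smooth and satisfy (11), and let $\kappa>1$. Then $u\gtrsim\Gamma(x,t)$ on the set where $t$ is sufficiently large and $|x-\kappa t|\le\sqrt t$.*

*Proof.* We work where $t\ge1$ and $q\le1/2$, so that $\sigma_1$ is simple. Let $v$ be the top right singular vector, and let $\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the eigenvalues of $XX^\top$. Define
$$\mathcal Lw=\lambda_1\Big(v^\top(\widetilde\Delta w)v+\frac{\beta w}{4(\lambda_1+c)}\Big).$$
By (11), $\mathcal Lu\le0$.

*Step 1: $\mathcal L$ is close to a heat operator.* Write $z\in\mathbb R^n$ in an eigenbasis of $XX^\top$. By second-order perturbation of a simple eigenvalue,
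$$\lambda_1(X+zv^\top)=\lambda_1+2\sigma_1z_1+z_1^2+\sum_{l\ge2}\frac{\lambda_1z_l^2}{\lambda_1-\lambda_l}+O(|z|^3).$$
Also $|X+zv^\top|^2=|X|^2+2\sigma_1z_1+|z|^2$.

Put $\theta=\sum_{l\ge2}\lambda_l/(\lambda_1-\lambda_l)$, so that $q\le\theta\le q/(1-q)$. At $z=0$ we get
$$|\nabla_zx|^2=\frac1{\lambda_1},\qquad\Delta_zx=\frac{n-2+\theta}{\lambda_1},\qquad\nabla_zt=0,\qquad\Delta_zt=-\frac{\theta}{q\lambda_1}.$$
For $w=w(x,t)$, using $1/\lambda_1\le q$, it follows that
$$\mathcal Lw=\mathcal L_0w+O(q)\,(|w|+|w_x|+|w_t|),\qquad \mathcal L_0w=w_{xx}+(n-2)w_x-w_t+\tfrac\beta4w.\tag{12}$$

*Step 2: a subsolution.* We have $\mathcal L_0\Gamma=0$. Put $\zeta=x/t-\kappa$. Since $2\Gamma_x/\Gamma+n-2=-x/t$, every smooth $H(\zeta,t)$ satisfies
$$\mathcal L_0(\Gamma H)=\Gamma\,(t^{-2}H_{\zeta\zeta}-H_t).$$
Let $\varepsilon=(\kappa-1)/2$ and $k=\pi/(2\varepsilon)$. On $|\zeta|\le\varepsilon$ set
$$w=\Gamma\,e^{4k^2/t}\cos^2(k\zeta).$$
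Then $\mathcal L_0w=2k^2t^{-2}e^{4k^2/t}\,\Gamma$. On this region $q\le e^{-2\varepsilon t}$ and $|w|+|w_x|+|w_t|=O(\Gamma)$. By (12), there is $t_0$ such that $\mathcal Lw>0$ there for $t\ge t_0$.

*Step 3: comparison.* Let $\mu>0$ be the maximum of $w/u$ on the compact set
$$\Omega_T=\{X:\ t_0\le t\le T,\ |\zeta|\le\varepsilon\}.$$
It is not attained on $|\zeta|=\varepsilon$, where $w=0$. Suppose it is attained at a point $X$ with $t(X)>t_0$.

The matrix $X+zv^\top$ is at distance $e^{t(X)}$ from $(Xv+z)v^\top$, which has rank at most one. Hence $t(X+zv^\top)\le t(X)$. So $X+zv^\top\in\Omega_T$ for all small $z$, even if $t(X)=T$.

The function $z\mapsto(\mu u-w)(X+zv^\top)$ therefore has a local minimum, equal to $0$, at $z=0$. This gives $\mathcal L(\mu u-w)(X)\ge0$, contradicting $\mathcal Lu\le0<\mathcal Lw$.

Thus the maximum is attained on $t=t_0$, and $\mu$ does not depend on $T$. Finally, $w\ge\Gamma/2$ when $|\zeta|\le t^{-1/2}$ and $t$ is large. ∎

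### 4.3 Mass and capacity

On $q\le1/2$, write $X=e^x\ell v^\top+e^tY$, where $\ell,v$ are unit vectors, $|Y|=1$, $\ell^\top Y=0$ and $Yv=0$. In (6), the product of the factors involving $\sigma_1$ is $\asymp\sigma_1^{n+p-2}$. The remaining factors form the density (6) for $(n-1)\times(p-1)$ matrices. Therefore
$$dX\asymp J\,dx\,dt\,d\omega,\qquad J=e^{(n+p-1)x+(n-1)(p-1)t},\tag{13}$$
where $d\omega$ is a fixed probability measure on $\omega=(\ell v^\top,Y)$.

**Lemma 7.** *Let $m$ be positive and continuous. Suppose that for some $\kappa>1$ and $\eta>0$ we have $me^{-2x}J\gtrsim e^{\eta t}$ whenever $t$ is large and $|x-\kappa t|\le1$. Then $\operatorname{cap}(m)>0$.*

*Proof.* Fix a large $t_0$. For fixed $\omega$ and $y\in[-1,1]$, let $X_t$ be the curve on which $x=\kappa t+y$. Its speed is at most $(\kappa+1)e^x$. For $j\in C_c^\infty$ and $t_1\in[t_0,t_0+1]$, Cauchy–Schwarz gives
$$j(X_{t_1})^2\le C\int_{t_0}^\infty|\nabla j(X_t)|^2e^{2x+\eta t}\,dt\le C'\int_{t_0}^\infty|\nabla j|^2\,mJ\,dt .$$
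Integrate over $t_1,y,\omega$ and use (13). This gives $\int_Aj^2\le C''\int|\nabla j|^2m$ for a fixed bounded set $A$ of positive measure.

If the capacity were zero, a minimizing sequence would converge to $1$ in $L^2$ on every ball, by the Poincaré inequality. That contradicts the last bound. ∎

*Proof of necessity in Theorem 2.* By (B1), in both parts the estimator is generalized Bayes. By Lemmas 5 and 6, for each $\kappa>1$ we have $m\gtrsim\Gamma^2$ when $t$ is large and $|x-\kappa t|\le\sqrt t$.

Since $(n-2)^2-2(n-1)(p-1)=d^2-p^2+1$, completing squares gives
$$\Gamma^2J=\frac1t\exp\Big(\frac t2\big[\beta-d^2+2p(p+1)\big]-\frac{(x-(p+1)t)^2}{2t}\Big),\tag{14}$$
$$\Gamma^2e^{-2x}J=\frac1t\exp\Big(\frac t2\big[\beta-d^2+2p(p-1)\big]-\frac{(x-(p-1)t)^2}{2t}\Big).\tag{15}$$

Suppose $\beta\ge d^2-2p(p+1)$, and take $\kappa=p+1$. By (13) and (14),
$$\int m\,dX\gtrsim\int^\infty t^{-1}\sqrt t\,dt=\infty .$$
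So the prior is improper.

Suppose $\beta>d^2-2p(p-1)$. Choose $\kappa>p-1\ge1$ with $(\kappa-p+1)^2<\beta-d^2+2p(p-1)$. By (15) and Lemma 7, $\operatorname{cap}(m)>0$. The estimator is inadmissible by (B2). ∎

*Proof of Corollary 3(4).* By [13, §4.2], $\widetilde\Delta m\preceq0$ and the estimator is matrix minimax. By Lemma 5, $\nabla\log m$ is bounded. Apply Lemma 6 to $u=m$ with $\beta=0$ and $\kappa=n$. For large $t$ and $|x-nt|\le1$,
$$me^{-2x}J\gtrsim t^{-1/2}\exp\big(t\,[\,n(n+p-3)+(n-1)(p-1)-(n-1)^2\,]\big).$$
The bracket is positive for $p\ge2$. Lemma 7 and (B2) give inadmissibility. ∎

## 5. Theorem 2: existence

Assume that the inequality in (a) or in (b) holds. In particular $d\ge2$. For a function $f$, write
$$\mathcal Qf=\widetilde\Delta f+(\nabla f)^\top\nabla f=e^{-f}\widetilde\Delta e^f .$$
We construct $f$ with $\mathcal Qf$ sufficiently negative, and use a dilation of $e^{2f}$ as the prior. Larger singular values receive larger exponents, as in Stein's proposal [14].

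### 5.1 Functions of nested minors

Put $S=I+M^\top M$ and $\vartheta=\operatorname{tr}S^{-1}$. For $Q\in O(p)$, let $Q_k$ consist of its first $k$ columns. Define
$$F_k=\tfrac12\log\det(Q_k^\top SQ_k),\qquad P_k=Q_k(Q_k^\top SQ_k)^{-1}Q_k^\top,$$
$$t_i=F_i-F_{i-1},\qquad\Pi_i=P_i-P_{i-1},$$
with $F_0=0$ and $P_0=0$. Since $S\succeq I$, each $t_i\ge0$.

The matrices $S^{1/2}P_kS^{1/2}$ are nested orthogonal projections. Hence
$$\Pi_i\succeq0,\qquad\sum_i\Pi_i=S^{-1},\qquad \Pi_iS\Pi_i=\Pi_i,\qquad\Pi_iS\Pi_j=0\quad(i\ne j).$$
If $P$ is any $P_k$ or $\Pi_i$, then $0\preceq P\preceq S^{-1}$ and $PSP=P$. It follows that
$$P^2\preceq(\operatorname{tr}P)P\preceq\vartheta S^{-1},\qquad PM^\top MP\preceq S^{-1},\qquad MPM^\top\preceq I.\tag{16}$$

We have $\nabla F_k=MP_k$. Its derivative in the direction $H$ is
$$D_H\nabla F_k=HP_k-MP_k(H^\top M+M^\top H)P_k .\tag{17}$$
Summing over rows and using $M^\top M=S-I$ gives
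$$\widetilde\Delta F_k=(n-k-1)P_k+P_k^2+(\operatorname{tr}P_k)P_k .$$

Let $\Phi$ be smooth on $[0,\infty)^p$, and let $f_Q(M)=\Phi(t_1,\dots,t_p)$. Put $a_i=-\partial_i\Phi$, $a_{p+1}=0$ and $\Phi_{ij}=\partial_i\partial_j\Phi$. The chain rule gives $\nabla f_Q=-M\sum_ia_i\Pi_i$ and
$$\mathcal Qf_Q=\sum_ic_i\Pi_i-\mathcal E,\tag{18}$$
where
$$c_i=\Phi_{ii}+a_i^2-(n-i-1)a_i+\sum_{j>i}a_j,$$
$$\mathcal E=\sum_k(a_k-a_{k+1})\big(P_k^2+(\operatorname{tr}P_k)P_k\big)+\Big(\sum_ia_i\Pi_i\Big)^2+\sum_{i,j}\Phi_{ij}\Pi_i\Pi_j .$$

### 5.2 The choice of $\Phi$

Start from
$$\Phi_0(t)=-\sum_{i=1}^p\Big(\frac d2+p+1-i\Big)t_i .$$
Its coefficients in (18) are
$$c_i^0=\frac{(p+1-i)(p+2-i)}2-\frac{d^2}4 .$$
They decrease strictly in $i$, and
$$-4c_1^0=d^2-2p(p+1),\qquad -4c_2^0=d^2-2p(p-1).$$
Let $\varepsilon>0$ be small.

**Case (b).** Take $\Phi=\Phi_0-\varepsilon\sum_it_i$. Since $c_1^0<-\beta/4$, all $c_i\le-\beta/4$ for small $\varepsilon$.

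**Case (a).** Take $\Phi=\Phi_0+t_1+\chi$, where $\chi=0$ if $p=2$. For $p\ge3$ we need a correction to reach the endpoint $\beta=d^2-2p(p-1)$. Put
$$T=\frac{t_3+\dots+t_p}{p-2},\qquad y=t_1+t_2-pT,\qquad \chi=\log\psi(y,T)-\varepsilon(t_3-T),$$
where
$$\psi(y,T)=\mathbb E\operatorname{sech}\big(\varepsilon(y+\sqrt{2(T+1)}\,G)\big),\qquad G\sim N(0,1).$$
This function satisfies
$$\psi_T=\psi_{yy},\qquad|\partial_y^k\psi|\le C\varepsilon^k\psi\quad(k\le4),\qquad\int\psi^2\,dy\le2/\varepsilon.$$
In particular, the first and second derivatives of $\chi$ are uniformly $O(\varepsilon)$.

For $p\ge3$ we compute
$$c_2-c_2^0=\partial_2^2\chi+(\partial_2\chi)^2-p\,\partial_2\chi-\sum_{j\ge3}\partial_j\chi=\frac{\psi_{yy}-\psi_T}{\psi}=0 .$$
For $p=2$, $c_2=c_2^0$ trivially. In either case $\Phi$ depends on $t_1,t_2$ only through their sum, so $c_1=c_2$. For $i\ge3$, we have $c_i=c_i^0+O(\varepsilon)<c_2^0$. Thus again all $c_i\le-\beta/4$.

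In both cases, for small $\varepsilon$,
$$1\le a_i\le C,\qquad a_k-a_{k+1}\ge-C\varepsilon,\qquad|\Phi_{ij}|\le C\varepsilon .$$
The term $k=p$ of $\mathcal E$ is $\succeq\vartheta S^{-1}$. By (16), the remaining terms sum to a matrix $\succeq-C\varepsilon\vartheta S^{-1}$. We fix $\varepsilon$ so small that, in addition to the above, $\mathcal E\succeq\frac12\vartheta S^{-1}$.

Now average over Haar measure, and put $f=\int_{O(p)}f_Q\,dQ$. By (18) and Jensen's inequality,
$$\mathcal Qf\preceq-\Big(\frac\beta4+\frac\vartheta2\Big)S^{-1}.\tag{19}$$
By (16), (17) and the chain rule, for all $\xi\in\mathbb R^p$,
$$|\nabla f|\le C,\qquad|(D_H\nabla f)\,\xi|^2\le C|H|^2\,\vartheta\;\xi^\top S^{-1}\xi .\tag{20}$$

Finally, $\nabla f=-MA$ for a matrix $A\succeq0$. Since $f(MQ)=f(M)$ for orthogonal $Q$, the matrix $M^\top\nabla f$ is symmetric. So $A$ commutes with $M^\top M$, and
$$M^\top\nabla f\preceq0.\tag{21}$$

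### 5.3 The risk

For large $\rho$, let $f_\rho(M)=f(M/\rho)$ and take the prior $\pi=e^{2f_\rho}$. Since $\log\pi$ is Lipschitz, $m=\phi*\pi\asymp\pi$. Also $g=2\,\mathbb E[\nabla f_\rho(\Theta)\mid X]$ is bounded.

Differentiating the convolution twice gives
$$\tfrac14\,\xi^\top\Big(\frac{2\widetilde\Delta m}m-g^\top g\Big)\xi=\mathbb E[\xi^\top\mathcal Qf_\rho(\Theta)\xi\mid X]+\sum_{a=1}^n\operatorname{Var}\big((\nabla f_\rho(\Theta)\xi)_a\mid X\big).\tag{22}$$

By (20), the Hessian of $f_\rho$ is $O(\rho^{-2})$. For large $\rho$, the negative log posterior density therefore has Hessian $\succeq\frac12I$. The Brascamp–Lieb inequality [2] then gives $\operatorname{Var}(h\mid X)\le2\,\mathbb E[|\nabla h|^2\mid X]$ for smooth $h$.

Evaluate $S$ and $\vartheta$ at $\Theta/\rho$. By (20), the sum of variances in (22) is at most
$$C\rho^{-4}\,\mathbb E[\vartheta\,\xi^\top S^{-1}\xi\mid X].$$
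By (19), the first term on the right of (22) is at most
$$-\rho^{-2}\,\mathbb E[(\beta/4+\vartheta/2)\,\xi^\top S^{-1}\xi\mid X].$$
Fix $\rho$ so large that the term $\vartheta/2$ absorbs the variances. Then (3) and operator convexity of the inverse give
$$\mathbf R(M,\delta)\preceq nI-\beta\,\mathbb E(\rho^2I+\Theta^\top\Theta)^{-1}\preceq nI-\beta\,(\rho^2I+\mathbb E\,\Theta^\top\Theta)^{-1}.$$
Here $X$ has mean $M$, and $\Theta$ is drawn from the posterior given $X$.

Integration by parts in the posterior, together with (21), gives
$$\mathbb E[\Theta^\top(\Theta-X)\mid X]=nI+2\,\mathbb E[\Theta^\top\nabla f_\rho(\Theta)\mid X]\preceq nI .$$
Also $\Theta^\top\Theta-X^\top X\preceq\Theta^\top(\Theta-X)+(\Theta-X)^\top\Theta$. Hence $\mathbb E\,\Theta^\top\Theta\preceq M^\top M+3nI$. The Bayes estimator therefore has gain $\beta$, with $c=\rho^2+3n$.

### 5.4 Propriety and admissibility

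Let $e^{2\tau_1}\ge\dots\ge e^{2\tau_p}\ge1$ be the eigenvalues of $S=I+M^\top M$. To estimate $f$ we may take $S$ diagonal, with entries in this order. Let $Q_{[k]}$ be the leading $k\times k$ block of $Q$. By the Cauchy–Binet formula,
$$\log|\det Q_{[k]}|\le F_k-(\tau_1+\dots+\tau_k)\le0 .$$
The left side is Haar integrable, because for $k<p$ the variable $(\det Q_{[k]})^2$ is distributed as a product of beta variables. Since $\Phi$ is Lipschitz,
$$f(M)=\Phi(\tau)+O(1).$$

We have $\sigma_i\le e^{\tau_i}$ and $\sigma_i\,d\sigma_i=e^{2\tau_i}d\tau_i$. By (6), the density of $\tau$ under Lebesgue measure is therefore at most
$$C\exp\sum_i\big(d+2+2(p-i)\big)\tau_i=Ce^{-2\Phi_0(\tau)} .$$

**Case (b).** We get
$$\int e^{2f}\,dM\le C\int_{[0,\infty)^p}e^{-2\varepsilon\sum_i\tau_i}\,d\tau<\infty .$$
So the prior is proper.

**Case (a).** Since $1+|M|^2\ge e^{2\tau_1}$,
$$\int_{|M|\le e^L}\frac{e^{2f}}{1+|M|^2}\,dM\le C\int_{L+1\ge\tau_1\ge\dots\ge\tau_p\ge0}e^{2\chi(\tau)}\,d\tau .$$
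For $p=2$ this is $O(L^2)$.

For $p\ge3$, first integrate $\tau_2$ over the whole line, using $\int\psi^2dy\le2/\varepsilon$. The remaining integrand is a constant times
$$\exp\Big(-\frac{2\varepsilon}{p-2}\sum_{j>3}(\tau_3-\tau_j)\Big),$$
whose integral over $\tau_4,\dots,\tau_p\le\tau_3$ is bounded. Only $\tau_1$ and $\tau_3$ remain, so the total is again $O(L^2)$.

Because $m\asymp e^{2f(\cdot/\rho)}$, condition (5) holds. The estimator is admissible by (B2). This completes the proof of Theorem 2. ∎

Parts 1 and 2 of Corollary 3 are the case $\beta=0$ of Theorem 2. Part 3 follows because an estimator that dominates $\delta_{\rm EM}$ in matrix risk has gain $d^2>d^2-2p(p-1)$.
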